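\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rational points on smooth projective varieties:\\ two extra dimensions suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field.
We prove that an algorithm for deciding whether a smooth projective
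geometrically integral $(n+2)$-fold has a $k$-point yields one for all
$k$-varieties of dimension $n$. This answers a question of Poonen.
The underlying construction works over an infinite family of extensions of $k$
at once, and in that form the bound $n+2$ is optimal if the Bombieri--Lang
conjecture holds for surfaces.
We also extend Poonen's theorem, without the dimension bound, to every infinite
finitely generated field of characteristic not $2$.
\end{abstract}

\maketitle

\section{Statement of results}\label{S:statements}

By a \defi{variety} we mean a separated scheme of finite type over a field.
Algorithms receive varieties and morphisms in terms of affine charts.

Poonen \cite[Theorem~1.1]{Poo09} proved that over a number field, deciding the
existence of rational points is no easier for smooth projective geometrically
integral varieties than for arbitrary ones.
His reduction raises the dimension of a curve by $2$, but that of a smooth
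subvariety of $\Aff^N$ by $2N$.
He asked whether $2$ is always enough \cite[\S11, Question~(i)]{Poo09}.
It is.

\begin{theorem}\label{T:algorithms}
Let $k$ be a number field and let $n \ge 0$.
Assume that one can decide algorithmically whether a smooth projective
geometrically integral $k$-variety of dimension $n+2$ has a $k$-point.
Then, for arbitrary $k$-varieties $U$ of dimension at most $n$,
\begin{enumerate}
\item[(i)] one can decide whether $U(k)$ is empty, and
\item[(ii)] one can compute $U(k)$ whenever it is finite.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item[(a)]
The proof is a Turing reduction, so it has content whether or not the
hypothesis holds.
\item[(b)]
Recent preprints give a negative answer to Hilbert's tenth problem over
$\Q$ \cite{OAI} and over totally real fields \cite{BB}.
If the problem over $k$ is undecidable for polynomials in $m$ unknowns, then
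by Theorem~\ref{T:algorithms} it is undecidable for smooth projective
geometrically integral $(m+1)$-folds.
For $k=\Q$, Sun has announced $m=27$ and then $m=17$ \cite{Sun27,Sun17}.
Our proofs use none of these results.
\item[(c)]
Over $\Q$ there is an older reduction to the projective case, due to
R.~Robinson \cite[\S II.7]{Smo91}.
For curves it leads to $9$-folds \cite[Remark~1.2(f)]{Poo09}.
\end{enumerate}
\end{remark}

Theorem~\ref{T:algorithms} rests on a sharpening of \cite[Theorem~1.3]{Poo09}.
Given a place $v$ of $k$ and a finite extension $k'/k$, call a finite extension
$L/k$ \defi{admissible} if it has a $k$-embedding into $k_v$ and is linearly
disjoint from $k'$. The field $k$ itself is always admissible.

\begin{theorem}\label{T:cover}
Let $v$ be a non-complex place of a number field $k$.
There is a quadratic extension $k'/k$ with the following property.
Let $X$ be a projective $k$-variety, and let $\rho\colon U \to X$ be a morphism
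from a $k$-variety of dimension $n$, for instance an open immersion.
Then there are a smooth projective $k$-variety $Y$ with $\dim Y \le n+2$ and a
morphism $\pi\colon Y \to X$ such that
\[
   \pi(Y(L))=\rho(U(L)) \qquad\text{for every admissible $L$.}
\]
One can compute $k'$ from $(k,v)$, and $(Y,\pi)$ from $(k,v,\rho)$.
\end{theorem}

As in \cite{Poo09}, everything is derived from a pencil of Ch\^atelet surfaces
in which only the fiber at infinity lacks a rational point.
Poonen obtains his pencil from Faltings' theorem. Ours is explicit.
Over $\Q$ it is
\[
   y^2+z^2+t^4(s^2-17)^2=1,
\]
with parameter $t$, and it works over every number field that has a real place
and does not contain $\sqrt{17}$.

The next theorem says that the bound in Theorem~\ref{T:cover} is sharp.
The \defi{Bombieri--Lang conjecture for surfaces over $k$} asserts that the
$k$-points of a smooth projective surface of general type are never Zariski
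dense.

\begin{theorem}\label{T:optimal}
Let $k$ be a number field, $v$ a place, $k'$ a finite extension, and $n\ge 1$.
Put $X=\PP^1\times\PP^{n-1}$ and $U=\Aff^1\times\PP^{n-1}$.
Let $\pi\colon Y \to X$ be a morphism of projective $k$-varieties.
\begin{enumerate}
\item[(i)] If $\pi(Y(k))=U(k)$, then $\dim Y \ge n+1$.
\item[(ii)] Assume the Bombieri--Lang conjecture for surfaces over $k$.
If $\pi(Y(L))=U(L)$ for every admissible $L$, then $\dim Y \ge n+2$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item[(a)]
Proofs of the Bombieri--Lang conjecture have just been announced by Alp\"oge
and a collaborator, and by OpenAI; see the accounts in \cite{SU,EC}.
We treat it as a hypothesis, and use it only in Section~\ref{S:lower}.
\item[(b)]
If $\pi(Y(L))=U(L)$ is required only for $L=k$, we do not know whether $n+1$
is attainable. Proposition~\ref{P:genus one} reduces this, under the same
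hypothesis, to a question about pencils of curves of genus $1$.
Theorem~\ref{T:optimal} concerns the construction, and makes no claim that
Theorem~\ref{T:algorithms} is optimal.
\end{enumerate}
\end{remark}

Our last theorem enlarges the class of fields, and replaces the finitely many
components of $Y$ by a single one.

\begin{theorem}\label{T:fg}
Fix an infinite finitely generated field $k$ of characteristic not $2$.
Let $X$ be a smooth projective geometrically integral $k$-variety, and let
$\rho\colon U \to X$ be a morphism of $k$-varieties.
Then one can compute a smooth projective geometrically integral $k$-variety $Y$
and a morphism $\pi\colon Y \to X$ such that $\pi(Y(k))=\rho(U(k))$.

Consequently, an algorithm for deciding whether such a $Y$ has a $k$-point
gives the algorithms \textup{(i)} and \textup{(ii)} of
Theorem~\ref{T:algorithms} for $k$-varieties of every dimension.
\end{theorem}

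\begin{remark}
Hilbert's tenth problem is undecidable over every such $k$ that is
transcendental over its prime field \cite{MB05,ES17}.
So for these fields, the existence of a $k$-point on a smooth projective
geometrically integral variety is undecidable.
For global function fields, this conclusion is reached in
\cite[\S10]{Poo09} assuming resolution of singularities and a function field
version of \cite{CSS87}. We need neither.
Some restriction on $k$ is necessary: the first assertion of
Theorem~\ref{T:fg} fails for function fields over $\mathbb C$
\cite[Proposition~6.3]{Poo09}.
\end{remark}

\section{Notation}\label{S:notation}

We write $k_v$ for the completion of a global field $k$ at a place $v$, and
$F_w^h$ for the henselization of a field $F$ at a valuation $w$.
The symbol $(a,c)$ denotes a quaternion algebra, and $\pf{a_0,\ldots,a_r}$ is
the Pfister form $\bigotimes_i \langle 1,-a_i\rangle$.
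Basic facts on quadratic forms are in \cite{Lam05}.
The \defi{Kronecker dimension} of a finitely generated field is its
transcendence degree over the prime field, increased by $1$ in
characteristic~$0$.

We use Hilbert's irreducibility theorem in the following form
\cite[Chapter~3]{Ser08}: if $k$ is a number field and $S$ is a finite set of
places, then the complement of a thin subset of $\PP^1(k)$ is dense in
$\prod_{w\in S}\PP^1(k_w)$.

\section{Ch\^atelet surfaces}\label{S:Chatelet}

The arithmetic input over number fields is the following theorem of
Colliot-Th\'el\`ene, Coray and Sansuc.

\begin{theorem}\label{T:CCS}
Let $L$ be a number field, let $a \in L$ be a nonsquare, and let
$f,g \in L[s]$ be coprime irreducible quadratic polynomials.
Suppose that for each place $w$ there is $s_w \in L_w$ such that $f(s_w)$ and
$g(s_w)$ are nonzero norms from $L_w(\sqrt a)$.
Then the Ch\^atelet surface $V$ given by $y^2-az^2=f(s)g(s)$ has an $L$-point.
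\end{theorem}

\begin{proof}
The Brauer--Manin obstruction is the only obstruction to the Hasse principle
for $V$ \cite[Theorem~B]{CCS80}; see also \cite{CSS87}.
Every class in $\Br V$ comes from a class in $\Br L(s)$ that is ramified only
at the zeros of $f$ and $g$, with residues equal to $1$ or $a$.
Since $(a,f)=(a,g)$ on $V$, the group $\Br V$ is generated by $(a,f)$ and the
constant classes.
The $s_w$ give local points at which $(a,f)$ vanishes, so there is no
obstruction.
\end{proof}

Fix a number field $k$ and a non-complex place $v$.
Choose a quaternion algebra $A=(a,c)$ over $k$ that is ramified at $v$.
By weak approximation, choose a nonsquare $d \in k^\times$ that is a square in
$k_w$ for every place $w$ at which $A$ ramifies.

Give $\PP^1\times\PP^1$ the coordinates $t=t_1/t_0$ and $s=s_1/s_0$, and
consider the sections
\[
   b_0:=t_0^2s_0^2, \qquad b_1:=t_1^2(s_1^2-ds_0^2)
\]
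of $\OO(2,2)$. Let $W$ be the conic bundle over $\PP^1\times\PP^1$ defined by
\begin{equation}\label{E:pencil}
   y^2-az^2=(b_0+cb_1)(b_0+b_1)\,x^2
\end{equation}
in the $\PP^2$-bundle attached to $\OO\oplus\OO\oplus\OO(2,2)$.
Let $\mu\colon W \to \PP^1$ be the projection to the $t$-line.
Then $W$ is projective, and every fiber of $\mu$ has dimension $2$.

\begin{proposition}\label{P:pencil}
Let $L/k$ be a finite extension such that $A\otimes L$ is a division algebra
and $d$ is not a square in $L$. Then $\mu(W(L))=\Aff^1(L)$.
\end{proposition}

\begin{proof}
Above $t=\infty$ we have $b_0=0$, and $b_1$ vanishes at no $L$-point, because
$d$ is not a square in $L$.
An $L$-point of this fiber would therefore give a nontrivial solution of
$y^2-az^2=cx^2$, and would split $A\otimes L$.

Now let $t\in L$. An affine part of the fiber is $y^2-az^2=f(s)g(s)$, where
\[
   f(s)=1+ct^2(s^2-d), \qquad g(s)=1+t^2(s^2-d).
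\]
If $t=0$, take $(y,z)=(1,0)$. If $fg$ has a root in $L$, take $y=z=0$.
Otherwise $f$ and $g$ are irreducible quadratics, coprime because $c \ne 1$,
and we check the hypothesis of Theorem~\ref{T:CCS}.
Let $w$ be a place of $L$.

Suppose that $A$ splits over $L_w$, so that $c$ is a norm from $L_w(\sqrt a)$.
If $|s_w|$ is large, then $f(s_w)\in cL_w^{\times2}$ and
$g(s_w)\in L_w^{\times2}$. Both are norms.

Suppose that $A$ does not split over $L_w$.
Then $d$ is a square in $L_w$, and $s_w=\sqrt d$ gives $f(s_w)=g(s_w)=1$.
\end{proof}

Put $k':=k(\sqrt d)$. Proposition~\ref{P:pencil} applies to every admissible
$L$, because $A\otimes k_v$ is a division algebra.
It also applies to every extension of odd degree.
The example in Section~\ref{S:statements} has $a=c=-1$ and $d=17$.

\section{Pfister quadrics}\label{S:Pfister}

The goal of this section is a substitute for Proposition~\ref{P:pencil}.

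\begin{proposition}\label{P:fg pencil}
Let $k$ be an infinite finitely generated field of characteristic not $2$.
There is a morphism $\mu\colon W \to \PP^1$ of projective $k$-varieties with
$\mu(W(k))=\Aff^1(k)$.
\end{proposition}

We detect valuations by Pfister forms, following Pop and Dittmann--Pop
\cite{DP23}.
Let $F$ be a finitely generated field of Kronecker dimension $\delta\ge1$ and
characteristic not $2$, containing $\sqrt{-1}$.
Call a form over $F$ \defi{nice} if it is isometric to
$\pf{a_0,\ldots,a_\delta}$, where $a_0,a_1$ lie in a global subfield
$k_0\ni\sqrt{-1}$ and the algebra $(a_0,a_1)$ over $k_0$ splits at every place
of residue characteristic $2$.

Let $R$ be the set of places at which this algebra ramifies.
Any quadratic extension of $k_0$ that is inert at the places in $R$ splits the
algebra. So we may, and always will, choose the presentation so that $a_0$ is a
unit and $a_1$ is integral at each place in $R$.
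The form is then nice in the sense of \cite[Definition~3.3]{DP23}.

\begin{theorem}\label{T:HP}
Let $\delta \ge 2$, and let $\phi=\pf{a_0,\ldots,a_\delta}$ be nice and
anisotropic over $F$.
Then there is a discrete valuation $w$ on $F$, with finitely generated residue
field of Kronecker dimension $\delta-1$, such that $\phi$ is anisotropic over
$F_w^h$ and some $w(a_i)$ is odd.
\end{theorem}

For $\delta\ge3$ this is \cite[Proposition~3.4]{DP23}, which rests on the Hasse
principles of Jannsen \cite{Jan16} and Kerz--Saito \cite{KS12}.
For $\delta=2$ it follows from Kato's theorem that a nonzero class in
$H^3(F,\Z/2)$ has a nonzero residue at some divisor of a regular projective
model \cite[Corollary, p.~145]{Kat86}.
(That divisor cannot have residue characteristic $2$, since $(a_0,a_1)$ would
split over the henselization.)

\begin{lemma}\label{L:flag}
If $\phi$ is nice and anisotropic over $F$, then it is anisotropic over $F_w^h$
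for some valuation $w$ whose residue field is finite of odd characteristic.
\end{lemma}

\begin{proof}
We use induction on $\delta$. The case $\delta=1$ is the Hasse--Minkowski
theorem. For $\delta\ge2$, take $w_1$ as in Theorem~\ref{T:HP}, with residue
field $\kappa$.
Either $w_1$ is trivial on $k_0$, or it induces a place of $k_0$, which must lie
in $R$. In both cases $\kappa$ has characteristic not $2$, and $a_0$ is a unit.

Since $-1$ is a square, $\pf{a,b}\simeq\pf{ab,b}$.
So $\phi\simeq\psi\otimes\pf{b}$, where $w_1(b)$ is odd and $\psi$ is a
$\delta$-fold Pfister form whose entries are units.
We may keep $a_0$ among these entries, and also $a_1$ if $w_1$ is trivial
on $k_0$.
The reduction $\overline\psi$ is anisotropic over $\kappa$, by Hensel's lemma.

The form $\overline\psi$ is nice. This is clear if $w_1$ is trivial on $k_0$.
Otherwise $\kappa$ has odd characteristic $p$, and $\overline a_0$ is algebraic
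over $\F_p$. Any other entry of $\overline\psi$ is then transcendental over
$\F_p$, by anisotropy, and together with $\overline a_0$ and $\sqrt{-1}$ it
generates a global field.

Let $\overline w$ be the valuation on $\kappa$ given by induction, and let $w$
be the composite of $w_1$ and $\overline w$.
Then $F_w^h$ is an unramified extension of $F^h_{w_1}$ with residue field
$\kappa^h_{\overline w}$, so $\phi$ is anisotropic over it by Springer's
theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fg pencil}]
We may replace $k$ by a finite separable extension $K$.
Indeed, if $W'\to\PP^1_K$ works over $K$, then the pullback of
$\Res_{K/k}W'\to\Res_{K/k}\PP^1$ to $\PP^1_k$ works over $k$.
So assume that $k$ is the function field of a smooth variety with a rational
point over a global field $k_0\ni\sqrt{-1}$.
Let $x_2,\ldots,x_\delta$ be local parameters at that point.
Then $k$ is finite over $k_0(x_2,\ldots,x_\delta)$ and embeds in
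$k_0((x_2))\cdots((x_\delta))$.

Choose $(a_0,a_1)$ over $k_0$ ramified exactly at a set $R$ of two places of odd
residue characteristic, with $a_0$ a unit and $a_1$ integral at both. The form
\[
   \phi:=\pf{a_0,a_1,x_2,\ldots,x_\delta}
\]
is nice, and it is anisotropic over $k$ by Springer's theorem.
Let $\Delta$ be the set of valuations $w$ on $k$ that induce a place in $R$ and
for which $w(x_2),\ldots,w(x_\delta)$ are $\Z$-linearly independent modulo
$w(k_0^\times)$.

\smallskip
\emph{Step 1. If $\phi$ is anisotropic over a finite extension $K$ of $k$, then
some $w\in\Delta$ has an extension to $K$ such that $a_0$ is not a square in
$K_w^h$.}

Take $w$ from Lemma~\ref{L:flag}.
Its residue field is finite, so it induces a place of $k_0$, necessarily in $R$.
Since $\phi$ is anisotropic and $-1$ is a square, the entries
$a_0,a_1,x_2,\ldots,x_\delta$ are independent modulo squares in $K_w^h$.
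There are only two square classes of units, namely $1$ and $a_0$.
Hence $w(a_1),w(x_2),\ldots,w(x_\delta)$ are independent in
$w(K^\times)/2w(K^\times)$, and therefore linearly independent over $\Z$.
As $w(k_0^\times)$ is cyclic and contains $w(a_1)$, we get $w|_k\in\Delta$.
In particular, $\Delta$ is nonempty.

\smallskip
\emph{Step 2. An element that is uniformly small on $\Delta$.}

Let $\OO$ be the intersection of the valuation rings of all $w\in\Delta$.
Choose $\varpi\in k_0^\times$ vanishing at both places in $R$, and put
\[
   m:=\varpi\prod_{i=2}^{\delta}\frac{x_i}{1+x_i^2}, \qquad d:=1+m.
\]
As $\varpi$ varies, $d$ represents infinitely many square classes of the field
$k_0(m/\varpi)$. Only finitely many of them become trivial in its finitely
generated extension $k$. So we may assume that $d$ is not a square in $k$.

For $w\in\Delta$ we have $w(m)=w(\varpi)+\sum_i|w(x_i)|>0$.
The terms of a nonzero polynomial $P\in k_0[x_2,\ldots,x_\delta]$ have distinct
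values, so $w(P)$ is the value of one of them.
Thus $|w(P)|\le Nw(m)$ for an integer $N$ that depends on $P$ but not on $w$.
It follows that $\OO[1/m]$ contains $k_0(x_2,\ldots,x_\delta)$.
This ring is integrally closed in $k$, so $\OO[1/m]=k$.

Truncating the binomial series for $\sqrt{1+m}$, whose coefficients lie in
$\Z[1/2]$, gives for every $N$ an element $s\in\OO$ with $s^2-d\in m^N\OO$.
Therefore:
\begin{equation}\label{E:small}
   \text{for every $t\in k$ there is $s\in k$ with $t(s^2-d)\in m\OO$.}
\end{equation}

\smallskip
\emph{Step 3. The family.}

Write $\phi=z^2+\phi'(y)$. Put $b_0:=t_0s_0^2$ and $b_1:=t_1(s_1^2-ds_0^2)$.
Define $W$ in $\PP^1\times\PP^1\times\PP^{2^{\delta+1}-1}$ by
\[
   (b_0+b_1)\,\phi'(y)+(a_0b_0+b_1)\,z^2=0,
\]
and let $\mu$ be the projection to the $t$-line.
At a $k$-point above $t=\infty$ we would have $b_0=0$ and $b_1\ne0$, hence
$\phi(z,y)=0$. This is impossible.

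Given $t\in k$, choose $s$ as in \eqref{E:small}, and put $b:=t(s^2-d)$.
Then $g:=(a_0+b)/(1+b)$ is a unit congruent to $a_0$ at every $w\in\Delta$.
So $a_0$ is a square in the henselization of $k(\sqrt g)$ at every valuation
above $\Delta$.
By Step~1, $\phi$ is isotropic over $k(\sqrt g)$.
It therefore contains a scalar multiple of $\langle1,-g\rangle$.
A Pfister form is isometric to its multiple by any nonzero value it represents,
so $\phi$ contains $\langle1,-g\rangle$ itself.
By Witt cancellation, $\phi'(y)=-g$ for some $y$.
Taking $z=1$ gives a $k$-point of $W$ above $t$.
\end{proof}

\section{Reductions}\label{S:reductions}

In \cite{Poo09}, one copy of the pencil is used for each affine coordinate.
One copy in total is enough, because an anisotropic form provides a single
function whose poles detect all the rational points at infinity.

\begin{lemma}\label{L:one function}
Let $k$ be a field, $d\in k$ a nonsquare, and $\mu\colon W\to\PP^1$ a morphism
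of projective $k$-varieties with fibers of dimension at most $e$.
Let $\rho\colon U\to X$ be a morphism of $k$-varieties, with $X$ projective and
$\dim U\le n$.
Then there are a projective $k$-variety $Z$ with $\dim Z\le n+e$ and a morphism
$Z\to X$ with the following property.
For every extension $L/k$ in which $d$ is a nonsquare and
$\mu(W(L))=\Aff^1(L)$, the image of $Z(L)$ is $\rho(U(L))$.
\end{lemma}

\begin{proof}
We may treat the members of an affine open cover separately and take a disjoint
union. So assume that $U$ is closed in $\Aff^N$.
Let $\overline U$ be the closure of the graph of $\rho$ in $\PP^N\times X$.
Then $U$ is the open subset $x_0\ne0$ of $\overline U$, and
$\dim\overline U\le n$.

Define forms $\nu_j$ of degree $2^j$ in $2^j$ variables by $\nu_0(x)=x$ and
\[
   \nu_{j+1}(\mathbf x,\mathbf y)=\nu_j(\mathbf x)^2-d\,\nu_j(\mathbf y)^2.
\]
They have no nontrivial zero over any field in which $d$ is a nonsquare.
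Choose $j$ with $2^j>N$, and put $h:=\nu_j(x_0,\ldots,x_N,0,\ldots,0)$.
The function $t=h/x_0^{2^j}$ defines a morphism from the open subset $h\ne0$ of
$\overline U$ to $\PP^1$.
Let $\Gamma\subseteq\overline U\times\PP^1$ be the closure of its graph.

For $L$ as in the statement, $h$ vanishes at no $L$-point of $\overline U$.
Hence $\Gamma(L)\to\overline U(L)$ is bijective, and the points with
$t\ne\infty$ correspond to $U(L)$.
So $Z:=\Gamma\times_{\PP^1}W$ has the required image, and
$\dim Z\le\dim\Gamma+e\le n+e$.
\end{proof}

\begin{lemma}\label{L:resolve}
Let $Z$ be a projective variety over a field $k$ of characteristic $0$.
There are a smooth projective $Y$ with $\dim Y\le\dim Z$ and a morphism
$Y\to Z$ that is surjective on $L$-points for every extension $L/k$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is reduced.
Take a projective resolution that is an isomorphism above the smooth locus.
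Add, as a disjoint union, the variety obtained for the singular locus by
induction on the dimension.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T:cover}]
Take $W$, $d$ and $k'$ from Section~\ref{S:Chatelet}.
Apply Lemma~\ref{L:one function} with $e=2$, and then Lemma~\ref{L:resolve}.
\end{proof}

\begin{remark}
With Proposition~\ref{P:fg pencil} in place of Proposition~\ref{P:pencil}, the
same proof works over any finitely generated field $k$ of characteristic $0$.
It gives a smooth projective $Y$ with $\pi(Y(k))=\rho(U(k))$ and
$\dim Y\le n+e$, where $e$ depends only on $k$.
\end{remark}

For Theorem~\ref{T:fg} we avoid resolution of singularities.
Instead we hide $Z$ in the only rational fiber of a family.
Fibering over a curve with few rational points is a known device
\cite{Poo10a,CPS16}, and curves with one rational point over global fields are
constructed in \cite{Poo10b}.

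\begin{lemma}\label{L:smoothing}
Let $k$ be an infinite finitely generated field of characteristic not $2$.
Let $Z$ be a closed subvariety of a smooth projective geometrically integral
$k$-variety $P$.
Then there are a smooth projective geometrically integral $k$-variety $Y$ and a
morphism $Y\to P$ that maps $Y(k)$ bijectively onto $Z(k)$.
\end{lemma}

\begin{proof}
There is a smooth projective geometrically integral curve $C_0$ with $C_0(k)$
finite and nonempty.
This follows from \cite{Fal84} in characteristic $0$, and from \cite{Sam66},
applied to a non-isotrivial curve, in positive characteristic.
Choose a section of the square of a sufficiently ample line bundle on $C_0$ that
has \'etale zero scheme, vanishes at one $k$-point, and takes nonsquare values
at the others.
The associated double cover is a smooth geometrically integral curve $C$ with
exactly one $k$-point.

Embed $P$ in a projective space so that $Z$ is cut out on $P$ by linear forms
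$f_1,\ldots,f_r$. Let $N=\dim P$ and $M=N+r+1$.
Embed $B:=C^M$ in a projective space, and let $\beta_0$ be its unique $k$-point.
Fix a quadratic form $\sigma$ on $B$ with $\sigma(\beta_0)\ne0$.
Let $H$ be the space of forms of bidegree $(2,1)$ on $B\times P$ that vanish on
$\{\beta_0\}\times P$.
For $G_1,\ldots,G_r\in H$, define $Y\subseteq B\times P$ by
\[
   \sigma f_i+G_i=0 \qquad (1\le i\le r).
\]
Whatever the $G_i$, we have $Y(k)=\{\beta_0\}\times Z(k)$.

We claim that $Y$ is smooth of codimension $r$ for general $G_i$.
At a geometric point $(\beta,x)$ with $\beta\ne\beta_0$, elements of
$H\otimes\kbar$ have arbitrary $1$-jets.
So the vanishing of the $r$ equations together with the dependence of their
differentials is a condition of codimension $M+N+1>\dim(B\times P)$ on the $G_i$.
At a point $(\beta_0,x)$, the derivatives along $B$ are arbitrary.
Their dependence is a condition of codimension $M-r+1>N$.
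This proves the claim, and the same count applies to any subset of the
equations.

Since $k$ is infinite, general $G_i$ exist over $k$.
Then $Y$ is obtained by successively taking smooth ample divisors in varieties
of dimension at least $2$, so it is geometrically connected.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T:fg}]
Proposition~\ref{P:fg pencil} and Lemma~\ref{L:one function} give a projective
$Z\to X$ such that the image of $Z(k)$ is $\rho(U(k))$.
Embed $Z$ over $X$ in some $P=\PP^N\times X$, and apply Lemma~\ref{L:smoothing}.
\end{proof}

\section{Effectivity}\label{S:effectivity}

In Theorem~\ref{T:cover}, the elements $a,c,d$ are found by searching and
computing Hilbert symbols, and $W$ is then given by \eqref{E:pencil}.
The closures in Lemma~\ref{L:one function} are computed by elimination.
Resolution of singularities in characteristic $0$ is algorithmic \cite{BM97}.
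So the whole construction is effective, uniformly in $k$.

In Theorem~\ref{T:fg} the field is fixed.
The variety $W$, a nonsquare $d$, and the curve $C$ do not depend on the input,
so they can be built into the algorithm.
To find the $G_i$ in Lemma~\ref{L:smoothing}, enumerate $H^r$ until the
Jacobian criterion shows that each partial intersection is smooth of the
expected dimension.

\section{Algorithms for rational points}\label{S:algorithms}

\begin{proof}[Proof of Theorem~\ref{T:algorithms}]
Apply Theorem~\ref{T:cover} with $X=\Spec k$.
Then $U$ has a $k$-point if and only if some connected component $Y_i$ of $Y$
has one.
A smooth connected variety with a $k$-point is geometrically integral, so we
discard the components that are not.
For each remaining one, apply the assumed algorithm to
$Y_i\times\PP^{n+2-\dim Y_i}$. This proves (i).

For (ii) we argue as in \cite{Kim03} and \cite{Poo09}.
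As long as (i) reports that a point exists, find one by search and delete it
from $U$. Deleting points does not increase the dimension.
\end{proof}

The last assertion of Theorem~\ref{T:fg} follows in the same way from the case
$X=\Spec k$. There, a single query decides whether $U(k)$ is empty.

\section{Lower bounds}\label{S:lower}

In this section $k$ is a number field.
Blowing up a closed point on a smooth surface over $\PP^1$ does not change the
image of the $K$-points, for any field $K\supseteq k$.
So we may pass freely to relatively minimal models.

\begin{proposition}\label{P:genus one}
Let $Y$ be a smooth projective $k$-variety with $\dim Y\le2$, and let
$\pi\colon Y\to\PP^1$ satisfy $\pi(Y(k))=\Aff^1(k)$. Then $\dim Y=2$.
If the Bombieri--Lang conjecture holds for surfaces over $k$, then some
component of $Y$ is a genus $1$ fibration over $\PP^1$ whose fiber above
$\infty$ has points over every completion of $k$.
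\end{proposition}

\begin{proof}
Discard the components without $k$-points; the others are geometrically
integral. Call a component \emph{minor} if $\pi$ is constant on it, or if the
finite part $C\to\PP^1$ of its Stein factorization has degree at least $2$.
The $k$-points of minor components have thin image, so some component is not
minor.
Such a component cannot be a curve, since it would then be $\PP^1$ and have a
$k$-point above $\infty$.
So it is a surface whose generic fiber is a geometrically integral curve.
This proves the first assertion.
Replace each of these surfaces by a relatively minimal model, and suppose that
the second assertion fails.

\smallskip
\emph{Fibers of genus $0$ or $1$.}
In genus $0$, the fiber above $\infty$ is a plane conic without $k$-points.
It is therefore smooth, and has no point over some completion.
In genus $1$ the latter holds by assumption.
By properness, there are a finite set $S$ of places and a neighborhood
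$\mathcal N$ of $\infty$ in $\prod_{w\in S}\PP^1(k_w)$ such that no $k$-point of
these components maps into $\mathcal N$.

\smallskip
\emph{Fibers of genus at least $2$.}
Let $T$ be such a component.
If $T_\kbar\to\PP^1$ were locally trivial, it would be a product, since $\PP^1$
is simply connected.
The unique section through a $k$-point of $T$ would then be defined over $k$,
and would give a $k$-point above $\infty$.
So the fibration is not locally trivial.
Hence $K_{T/\PP^1}$ is nef \cite{Bea82} and has positive self-intersection
(\cite[Theorem~III.18.2]{BHPV} and the slope inequality \cite{Xia87}).
In particular it is big.

Choose a coordinate $u$ on $\PP^1$ that takes the value $1$ at our point
$t=\infty$, and such that above $u=0$ and $u=\infty$ all the covers
$C\to\PP^1$ are \'etale and all the fibrations $T\to\PP^1$ are smooth.
Let $\gamma\colon\PP^1\to\PP^1$ be $u\mapsto u^m$.
The pullback $T'$ of $T$ under $\gamma$ is a smooth surface.
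If $\Phi$ is the class of a fiber of $T$, then $K_{T'}$ is numerically the
pullback of $K_{T/\PP^1}-(2/m)\Phi$.
Fix $m$ so large that this is big for every $T$.

Each $T'$ is then of general type, so its $k$-points lie on finitely many
curves.
None of these curves has degree $1$ over $\PP^1$, because $T'$ has no $k$-point
above $u=1$. So the image of $T'(k)$ in $\PP^1(k)$ is thin.

\smallskip
\emph{Conclusion.}
Since $\gamma$ is totally ramified above a point where $C\to\PP^1$ is \'etale,
the pullback of each $C$ is geometrically integral of degree at least $2$.
So the minor components also contribute only a thin set after pullback.
Choose $u\in k$ outside all these thin sets, with $u^m\ne1$, and so close to $1$
at the places in $S$ that $\gamma(u)\in\mathcal N$.
Then $\gamma(u)$ lies in $\Aff^1(k)$ but not in $\pi(Y(k))$, a contradiction.
\end{proof}

\begin{lemma}\label{L:admissible point}
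A smooth geometrically integral curve $D$ over $k$ with a $k_v$-point has an
$L$-point for some admissible $L$.
\end{lemma}

\begin{proof}
Choose a nonconstant function on $D$. Its values on $D(k_v)$ include a nonempty
open subset of $k_v$.
By Hilbert's irreducibility theorem, this subset contains an element of $k$
whose fiber is \'etale and irreducible over $k'$.
That fiber is $\Spec L$ with $L$ admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:optimal}]
The fiber of $Y\to\PP^{n-1}$ above a general $k$-point has dimension at most
$\dim Y-(n-1)$. So we may assume that $n=1$.
By Lemma~\ref{L:resolve} we may assume that $Y$ is smooth.
Part (i) now follows from Proposition~\ref{P:genus one}.

For (ii), suppose that $\dim Y\le2$.
Take the genus $1$ fibration given by Proposition~\ref{P:genus one}, and let $E$
be the reduced fiber above $\infty$ of its relatively minimal model.
Then $E$ has points over every completion, but over no admissible field.
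By Lemma~\ref{L:admissible point},
\begin{equation}\label{E:no local}
   \text{no smooth geometrically integral component of $E$ has a $k_v$-point.}
\end{equation}
In particular $E$ is singular.
It cannot have exactly one singular geometric point, since that would be a
$k$-point.
By Kodaira's classification, $E_\kbar$ is therefore a union of smooth rational
curves meeting in nodes, and its dual graph is a tree or a cycle.

The group $G=\Gal(\kbar/k)$ acts on this graph.
It stabilizes no edge, because $E(k)=\emptyset$.
For each place $w$, a $k_w$-point of $E$ gives a vertex or an edge stabilized by
a decomposition group $G_w$.

Suppose that the graph is a tree. Then $G$ fixes a vertex $D$.
By \eqref{E:no local}, a $k_v$-point of $E$ gives a $G_v$-stable vertex or edge
other than $D$.
The path from $D$ to it is also stable.
The first edge of this path is a $k_v$-point of $D$, contradicting
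\eqref{E:no local}.

Suppose that the graph is a cycle.
By the Chebotarev density theorem, every element of $G$ has a fixed point on it,
so no element acts as a nontrivial rotation.
As $G$ stabilizes no edge, it acts through a single reflection, which fixes two
vertices $D_1$ and $D_2$.
If $G_v$ acts trivially, then the nodes on $D_1$ are $k_v$-points.
If not, then every $k_v$-point of $E$ lies on $D_1$ or $D_2$.
Both cases contradict \eqref{E:no local}.
\end{proof}

\section{Open questions}\label{S:questions}

\begin{enumerate}
\item[(i)]
Is there a projective surface $Y\to\PP^1$ over a number field $k$ with
$\pi(Y(k))=\Aff^1(k)$?
We expect not.
By Lemma~\ref{L:one function}, such a surface would lower $n+2$ to $n+1$ in
Theorem~\ref{T:algorithms}.
The case left open by Proposition~\ref{P:genus one} is close to the questions on
arithmetic surjectivity in \cite{GHMS04}.
\item[(ii)]
Does Theorem~\ref{T:fg} hold in characteristic $2$?
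\item[(iii)]
What is the least possible dimension of the fibers in
Proposition~\ref{P:fg pencil}?
Must it grow with the Kronecker dimension of $k$?
\end{enumerate}

\begin{thebibliography}{GHMS04}

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bea82]{Bea82} A.~Beauville, \emph{L'in\'egalit\'e $p_g\ge2q-4$ pour les
surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982),
343--346.

\bibitem[BB26]{BB} M.~Bhargava and A.~Burungale, \emph{Hilbert's tenth problem
over totally real number fields}, arXiv:2612.08971.

\bibitem[BM97]{BM97} E.~Bierstone and P.~Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata of a
local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[CCS80]{CCS80} J.-L.~Colliot-Th\'el\`ene, D.~Coray and J.-J.~Sansuc,
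\emph{Descente et principe de Hasse pour certaines vari\'et\'es rationnelles},
J. reine angew. Math. \textbf{320} (1980), 150--191.

\bibitem[CPS16]{CPS16} J.-L.~Colliot-Th\'el\`ene, A.~P\'al and A.~Skorobogatov,
\emph{Pathologies of the Brauer--Manin obstruction}, Math. Z. \textbf{282}
(2016), 799--817.

\bibitem[CSS87]{CSS87} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and
P.~Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces
I, II}, J. reine angew. Math. \textbf{373} (1987), 37--107, and \textbf{374}
(1987), 72--168.

\bibitem[DP23]{DP23} P.~Dittmann and F.~Pop, \emph{Characterizing finitely
generated fields by a single field axiom}, Ann. of Math. \textbf{198} (2023),
1203--1227; arXiv:2012.01307.

\bibitem[EC26]{EC} \emph{Entire curves on surfaces of general type}, preprint,
arXiv:2612.24584.

\bibitem[ES17]{ES17} K.~Eisentr\"ager and A.~Shlapentokh, \emph{Hilbert's tenth
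problem over function fields of positive characteristic not containing the
algebraic closure of a finite field}, J. Eur. Math. Soc. \textbf{19} (2017),
2103--2138.

\bibitem[Fal84]{Fal84} G.~Faltings, \emph{Complements to Mordell}, in: Rational
points (Bonn, 1983/1984), Vieweg, 1984, 203--227.

\bibitem[GHMS04]{GHMS04} T.~Graber, J.~Harris, B.~Mazur and J.~Starr,
\emph{Jumps in Mordell--Weil rank and arithmetic surjectivity}, in: Arithmetic
of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, 2004,
141--147.

\bibitem[Jan16]{Jan16} U.~Jannsen, \emph{Hasse principles for higher-dimensional
fields}, Ann. of Math. \textbf{183} (2016), 1--71.

\bibitem[Kat86]{Kat86} K.~Kato, \emph{A Hasse principle for two dimensional
global fields}, J. reine angew. Math. \textbf{366} (1986), 142--183.

\bibitem[KS12]{KS12} M.~Kerz and S.~Saito, \emph{Cohomological Hasse principle
and motivic cohomology for arithmetic schemes}, Publ. Math. IH\'ES \textbf{115}
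(2012), 123--183.

\bibitem[Kim03]{Kim03} M.~Kim, \emph{Relating decision and search algorithms for
rational points on curves of higher genus}, Arch. Math. Logic \textbf{42}
(2003), 563--568.

\bibitem[Lam05]{Lam05} T.~Y.~Lam, \emph{Introduction to quadratic forms over
fields}, Amer. Math. Soc., 2005.

\bibitem[MB05]{MB05} L.~Moret-Bailly, \emph{Elliptic curves and Hilbert's tenth
problem for algebraic function fields over real and $p$-adic fields}, J. reine
angew. Math. \textbf{587} (2005), 77--143.

\bibitem[OAI26]{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational
numbers}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Poo09]{Poo09} B.~Poonen, \emph{Existence of rational points on smooth
projective varieties}, J. Eur. Math. Soc. \textbf{11} (2009), 529--543.
Numbering as in the December 2007 version, arXiv:0712.1782.

\bibitem[Poo10a]{Poo10a} B.~Poonen, \emph{Insufficiency of the Brauer--Manin
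obstruction applied to \'etale covers}, Ann. of Math. \textbf{171} (2010),
2157--2169.

\bibitem[Poo10b]{Poo10b} B.~Poonen, \emph{Curves over every global field
violating the local-global principle}, Zap. Nauchn. Sem. POMI \textbf{377}
(2010), 141--147.

\bibitem[Sam66]{Sam66} P.~Samuel, \emph{Compl\'ements \`a un article de Hans
Grauert sur la conjecture de Mordell}, Publ. Math. IH\'ES \textbf{29} (1966),
55--62.

\bibitem[Ser08]{Ser08} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed.,
A~K~Peters, 2008.

\bibitem[Smo91]{Smo91} C.~Smory\'nski, \emph{Logical number theory I}, Springer,
1991.

\bibitem[SU26]{SU} \emph{On Serre's uniformity question and the Bombieri--Lang
conjecture}, preprint, arXiv:2612.13015.

\bibitem[Sun26a]{Sun27} Z.-W.~Sun, \emph{27 unknowns for Hilbert's tenth problem
over the rationals}, arXiv:2610.20691.

\bibitem[Sun26b]{Sun17} Z.-W.~Sun, \emph{17 unknowns for Hilbert's tenth problem
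over $\Q$}, preprint, Hexagon 2612.05565v1, December 2026.

\bibitem[Xia87]{Xia87} G.~Xiao, \emph{Fibered algebraic surfaces with low
slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
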